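# Random Gabor systems and super-resolution radar at optimal sparsity, up to log log factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n^2$ time-frequency shifts of one Gaussian vector of length $n$ have the restricted isometry property at sparsity $n/(\log n)^{1+o(1)}$. The previous bound was $n/\log^4 n$, and no $n\times n^2$ matrix can exceed order $n/\log n$. We obtain the same rate for super-resolution radar: with one random probe, atomic norm minimization stably recovers all separated off-grid scenes, with arbitrary complex amplitudes. On $\mathbb Z_2^d$, by contrast, the exact order of the restricted isometry threshold is $n/\log^2n$.

## 1. Introduction

A radar sends one probe of length $n$ and receives a superposition of delayed and Doppler-shifted copies. We determine how many targets it can stably recover, up to a power of $\log\log n$.

Throughout, $g$ is a real standard Gaussian vector. The letters $c,C$ and the symbol $\lesssim$ refer to absolute constants. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. We write $e(t)=e^{2\pi it}$.

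### 1.1 Targets on the grid

Let $G$ be an abelian group of order $n$ and let $\Lambda=G\times\widehat G$. Radar corresponds to $G=\mathbb Z_n$. For $z\in\mathbb C^\Lambda$ put
$$\pi(a,\xi)f(t)=\xi(t)f(t-a),\qquad W_z=\sum_{\lambda\in\Lambda}z_\lambda\pi(\lambda),\qquad \Psi z=n^{-1/2}W_zg .$$
Then $\|W_z\|_F^2=n\|z\|_2^2$. The Gabor matrix $\Psi$ has the *restricted isometry property* (RIP) of order $s$ and distortion $\delta$ if $\big|\|\Psi z\|_2-\|z\|_2\big|\le\delta\|z\|_2$ for all $s$-sparse $z$. For small $\delta$, this gives stable recovery of all $s/2$-sparse vectors by $\ell_1$ minimization. For any $n\times n^2$ matrix it forces $s\lesssim n/\log n$ [FR].

The known results for $\mathbb Z_n$ are as follows.

- Pfander, Rauhut and Tanner [PRTa] and Herman and Strohmer [HS] obtained uniform recovery at sparsity about $\sqrt n$.
- Pfander and Rauhut [PR] reached $n/\log n$ for one vector fixed before the window is drawn.
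- Pfander, Rauhut and Tropp [PRTr] proved the RIP at order $n^{2/3}/\log^2n$.
- Krahmer, Mendelson and Rauhut [KMR] proved it at order $n/\log^4n$. To our knowledge this is the best previous uniform bound.

**Theorem 1.** *Let $G$ have order $n\ge16$ and be generated by $\rho$ elements. For $t>0$, with probability at least $1-e^{-t}$, every $z\in\mathbb C^\Lambda$ satisfies*
$$\big|\|\Psi z\|_2-\|z\|_2\big|\le \frac{C}{\log n}\|z\|_2+C\sqrt{\frac{\rho\log n\,(\log\log n)^{22}+t}{n}}\;\|z\|_1 .$$
*In particular, for $G=\mathbb Z_n$, fixed $\delta$ and large $n$, with probability at least $1-n^{-10}$ the matrix $\Psi$ has the RIP of order $c\delta^2n/(\log n\,(\log\log n)^{22})$.*

The factor $\rho$ is necessary.

**Proposition 2.** *Let $G=\mathbb Z_p^\rho$ with $p$ prime, and let $1\le s\le n$. With probability at least $1-n^{-c}$, some $s$-sparse unit vector satisfies $\|\Psi z\|_2^2\ge cs\rho\log n/n$.*

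We also prove a bound that needs no group structure and has no $\log\log$ loss.

**Theorem 3.** *Let $U_1,\dots,U_N$ be complex $m\times n$ matrices of norm at most $1$, and let $1\le s\le N$. Then*
$$\mathbb E\sup_{\|z\|_1\le\sqrt s,\ \|z\|_2\le1}\bigg|\Big\|\sum_a z_aU_ag\Big\|_2-\Big\|\sum_a z_aU_a\Big\|_F\bigg|\lesssim\sqrt{s\log(2m)\log(eN/s)} .$$

Thus the Gabor RIP holds at order $c_\delta n/\log^2n$ on every $G$. By Proposition 2, this is sharp on $\mathbb Z_2^d$.

Theorem 3 also gives the RIP for any $m$ fixed rows of a Gaussian circulant matrix when $m\ge C\delta^{-2}s\log(2m)\log(en/s)$. Earlier RIP bounds were of order $s\log^2s\log^2n$ [KMR] and $s\log^2s\log n$ [HPX].

### 1.2 Targets off the grid

We use the model of Heckel, Morgenshtern and Soltanolkotabi [HMS]. Let $L$ be odd, and index time and frequency by $I=\{p\in\mathbb Z:|p|<L/2\}$. The operator $F_\nu$ multiplies the $p$th entry by $e(p\nu)$. The operator $T_\tau$ multiplies the $k$th discrete Fourier coefficient by $e(-k\tau)$. A scene is a complex measure $\mu$ on $\mathbb T^2$, and
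$$H(\mu)=\int F_\nu T_\tau\,d\mu(\tau,\nu).$$
The probe is $x=g/\sqrt L$. Given an echo $w$ with $\|w-H(\mu)x\|_2\le\eta$, atomic norm minimization is the convex program
$$\text{minimize }\|\hat\mu\|_{TV}\quad\text{subject to}\quad\|w-H(\hat\mu)x\|_2\le\eta. \tag{1}$$
Distances on $\mathbb T^2$ are in the wrap-around maximum norm.

The theorem of [HMS] recovers one fixed scene of $S\le cL/\log^3L$ targets, separated by $4.76/(L-1)$. It assumes random signs and no noise. The authors conjecture that random signs are unnecessary (see also [H]), and they leave stability open.

**Theorem 4.** *There is an absolute constant $\Delta$ with the following property. Let $L\ge17$, $t>0$ and*
$$1\le S\le \frac{cL}{\log L\,(\log\log L)^{22}+t}.$$
*With probability at least $1-e^{-t}$, the following holds for all scenes and all noise vectors simultaneously.*

*Let $\mu=\sum_jb_j\delta_{r_j}+\mu_c$, where $\mathcal T=\{r_j\}$ consists of at most $S$ points separated by $\Delta/L$. The amplitudes $b_j\in\mathbb C$ and the clutter measure $\mu_c$ are arbitrary. Let $B_j$ be the ball of radius $1/L$ about $r_j$. Then every minimizer of (1) satisfies*
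$$\sum_j|\hat\mu(B_j)-b_j|+\int\min\{1,L^2\operatorname{dist}(r,\mathcal T)^2\}\,d|\hat\mu|(r)\le C\big(\sqrt S\,\eta+\|\mu_c\|_{TV}\big). \tag{2}$$
*In particular, recovery is exact when $\eta=0$ and $\mu_c=0$. For real $b_j$ and $L\equiv1\pmod 4$, separation $4.76/(L-1)$ suffices.*

*Conversely, any probe and decoder with the guarantee (2) must have $S\lesssim L/\log L$.*

We do not know whether the $\log\log$ factors can be removed. The exponent $22$ is not optimized, and Theorem 1 improves on Theorem 3 only for very large $n$.

### 1.3 Method

The bound in [KMR] has four logarithms. One pays for locating the targets. Two come from summing over scales, and Sections 2 and 3 remove them by sharing one entropy budget among all scales. The last comes from the matrix Khintchine inequality. Section 4 shows that this loss occurs only on sets of large additive energy. Such sets are covered by progressions of small dimension, and a cyclic group has few of those.

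Several ideas are borrowed.

- A shared entropy budget underlies the recent sharp RIP for subsampled Fourier matrices by Burstein, Iosevich and Krause [BIK]. It is related to van Handel's interpolation method [vH]. We implement it using Maurey sampling and Csiszár's projection inequality [Cs].
- The chaining uses a change of measure as in [AB], and the Rademacher–Menshov decomposition.
- Lemma 9 is an instance of intrinsic freeness [BBvH]. Its proof follows the creation operator method of [BS] and [BKNPW].
- Section 6 uses a Calderón–Zygmund argument of Bourgain [B] and the interpolation method of Candès and Fernandez-Granda [CF].

## 2. The cost of a set of matrices

For a set $\mathcal A$ of matrices, put
$$\operatorname{dev}(\mathcal A)=\mathbb E\sup_{H\in\mathcal A}\big|\|Hg\|_2-\|H\|_F\big|.$$
Define its *cost* $\Gamma(\mathcal A)$ as the infimum of all $\Gamma\ge0$ for which there are finitely supported random matrices $Z_j$, $j\in\mathbb Z$, with
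$$\sum_j4^{-j}\log\frac1{\mathbb P(\|Z_j-H\|\le2^{-j})}\le\Gamma^2\qquad\text{for all }H\in\mathcal A .$$
This is a form of Talagrand's functional $\gamma_{2,2}$ [T].

Cost is monotone and is unchanged by multiplication by a fixed unitary. For $a>0$,
$$\Gamma(a\mathcal A)\le2a\Gamma(\mathcal A),\qquad\Gamma(\mathcal A+\mathcal A')\le2\Gamma(\mathcal A)+2\Gamma(\mathcal A'). \tag{3}$$
For the first inequality use $aZ_{j+k}$, where $2^{k-1}<a\le2^k$. For the second use the independent sum $Z_{j+1}+Z'_{j+1}$.

Fix $m\times n$ contractions $U_1,\dots,U_N$, called *atoms*. For probability vectors $y,y'$ write
$$H_y=\sum_a y_aU_a,\qquad D(y\|y')=\sum_a y_a\log\frac{y_a}{y'_a},\qquad \operatorname{Ent}(y)=\sum_a y_a\log(Ny_a).$$

**Lemma 5.** *Let $\Phi(y)=\operatorname{Ent}(y)+\alpha\|H_y\|_F^2$ with $\alpha\ge0$. If $y^0$ minimizes $\Phi$ on a closed convex set containing $y$, then*
$$D(y\|y^0)+\alpha\|H_y-H_{y^0}\|_F^2\le\Phi(y)-\Phi(y^0).$$

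*Proof.* The right side minus the left side is the one-sided derivative of $\Phi$ at $y^0$ in the direction $y-y^0$. It is nonnegative by minimality. ∎

**Lemma 6.** *Let $\kappa,T\ge1$ and $0<\varepsilon_0\le1$. Let $\mathcal Y$ be a closed convex set of probability vectors such that every $y\in\mathcal Y$ satisfies:*

1. *$\operatorname{Ent}(y)\le\kappa$ and $\|H_y\|\le\varepsilon_0$;*
2. *for $k\ge\varepsilon_0^{-2}$, independent atoms $X_i$ with law $y$ satisfy $\mathbb E\|k^{-1}\sum_{i\le k}X_i-H_y\|\le\sqrt{T/k}$.*

*Then $\Gamma(\{H_y:y\in\mathcal Y\})^2\lesssim T\kappa$.*

*Proof.* Put $Z_j=0$ when $2^{-j}\ge\varepsilon_0$. For each later $j$, write $\varepsilon=2^{-j}$ and let $y^0$ minimize $\operatorname{Ent}$ on
$$\mathcal C=\{y\in\mathcal Y:\|H_y-Z_{j-1}\|\le3\varepsilon\}.$$
Choose $y^0$ arbitrarily if $\mathcal C$ is empty. Let $Z_j$ be the average of $k_j=\lceil16T4^j\rceil$ independent atoms with law $y^0$.

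Fix $H$ in the set and define
$$\varphi(\varepsilon)=\min\{\operatorname{Ent}(y):y\in\mathcal Y,\ \|H_y-H\|\le\varepsilon\},\qquad d_j=\varphi(2^{-j-1})-\varphi(2^{3-j}).$$
The function $\varphi$ is nonincreasing with values in $[0,\kappa]$, so $\sum_jd_j\le4\kappa$.

Condition on a value of $Z_{j-1}$ with $\|Z_{j-1}-H\|\le2\varepsilon$. Let $y^*$ attain $\varphi(\varepsilon/2)$. Then $y^*\in\mathcal C$. Also $\|H_{y^0}-H\|\le5\varepsilon$, so $\operatorname{Ent}(y^0)\ge\varphi(8\varepsilon)$. Lemma 5 gives $D(y^*\|y^0)\le d_j$.

If the atoms were drawn from $y^*$, the event $\|Z_j-H\|\le\varepsilon$ would have probability at least $1/2$, by Markov's inequality. Let $q$ be its probability under $y^0$. The data processing inequality gives $k_jd_j\ge\frac12\log(1/q)-\log2$. By induction,
$$\log\frac1{\mathbb P(\|Z_j-H\|\le2^{-j})}\le\sum_{1\le i\le j}(2k_id_i+2).$$
Multiplying by $4^{-j}$ and summing gives at most $\frac43\sum_{i\ge1}4^{-i}(2k_id_i+2)\lesssim T\kappa$. ∎

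The Schatten class $S_p$, $p\ge2$, has type 2 with constant at most $\sqrt p$ [BCL]. Taking $p=2+\log R$ and symmetrizing gives the following. If $X_i$ are i.i.d. matrices with $\|X_i\|\le1$ and $\|X_i\|_F^2\le R$, where $R\ge1$, then
$$\mathbb E\Big\|\frac1k\sum_{i\le k}X_i-\mathbb EX_1\Big\|\lesssim\sqrt{\frac{\log(2R)}k}. \tag{4}$$

**Lifting complex coefficients.** Let $z\in\mathbb C^N$ with $\|z\|_1\le1$. Use the $4N$ atoms $\pm U_a,\pm iU_a$. Weight them by the positive and negative parts of $\operatorname{Re}z_a/2$ and $\operatorname{Im}z_a/2$, and spread the remaining mass uniformly. The resulting probability vector $y$, with marginal $\bar y$ on $\{1,\dots,N\}$, satisfies
$$H_y=\tfrac12\sum_a z_aU_a,\qquad\bar y_a\le|z_a|+\tfrac1N,\qquad\operatorname{Ent}(y)\le\log(8+8N\|z\|_2^2). \tag{5}$$
The last bound follows from Jensen's inequality, $\operatorname{Ent}(y)\le\log(4N\|y\|_2^2)$.

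Apply Lemma 6 to a sublevel set of $\operatorname{Ent}$, with $\varepsilon_0=1$ and with $R=m$ in (4). This gives:

**Corollary 7.** *For $v>0$,*
$$\Gamma\Big(\Big\{\sum_a z_aU_a:\|z\|_1\le1,\ \|z\|_2^2\le v\Big\}\Big)^2\lesssim\log(2m)\log(8+8Nv).$$

## 3. From cost to deviation

**Proposition 8.** *Let $\mathcal A=\{H_y:y\in\mathcal Y\}$, where $\operatorname{Ent}\le\kappa$ on $\mathcal Y$ and $\kappa\ge1$. Let $b\ge2$ and $h\ge1$ be integers with $b^h\ge2+\log_2m$. Then*
$$\operatorname{dev}(\mathcal A)\lesssim hB,\qquad\text{where } B=\Gamma(\mathcal A)+\sqrt{b\kappa}.$$

*Proof.* We may assume that $\mathcal Y$ is finite. In this proof $\langle\cdot,\cdot\rangle$ is the real inner product on $\mathbb C^m$, and $g'$ is an independent copy of $g$.

For fixed $y^0$, $v\in\mathbb C^m$ and $\theta>0$, the Gibbs variational principle and Jensen's inequality give
$$\mathbb E\sup_y\big[\langle v,H_yg\rangle-\theta D(y\|y^0)\big]\le\theta\log\sum_ay^0_a\,\mathbb Ee^{\langle v,U_ag\rangle/\theta}\le\frac{\|v\|_2^2}{2\theta}. \tag{6}$$

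Fix $\sigma>0$. Until Step 5 we consider only $y\in\mathcal Y$ with $\|H_y\|_F\le\sigma$. Put $J=b^h-2$, so that $2^J\ge m$.

**Step 1: change of measure.** Choose independent $Z_1,\dots,Z_J$, also independent of $g,g'$, such that
$$c_j(y)=-\log\mathbb P(\|Z_j-H_y\|\le2^{-j})\quad\text{satisfies}\quad\sum_j4^{-j}c_j(y)\le B^2 .$$
Let $\mathbb E_y$ denote expectation over the $Z_j$, conditioned on all $J$ of these events.

Suppose $X_j\ge0$, for $0\le j\le J$, is a function of $Z_1,\dots,Z_j,g,g'$. Suppose also that $\mathbb E_{g,g'}e^{cX_j^2}\le2$ for every value of the $Z_i$. Then
$$\mathbb E_{g,g'}\sup_y\mathbb E_y\sum_{j=0}^J4^{-j}X_j^2\lesssim B^2. \tag{7}$$
Indeed, the conditioned law of $(Z_1,\dots,Z_j)$ has density at most $\exp\sum_{i\le j}c_i(y)$ with respect to the original law. By Jensen's inequality,
$$c\,\mathbb E_yX_j^2\le\sum_{i\le j}c_i(y)+\log\mathbb E_Ze^{cX_j^2}.$$
The last term does not depend on $y$ and has mean at most $\log2$. Summing with weights $4^{-j}$ proves (7).

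**Step 2: the chain.** Put $\Phi(y')=\operatorname{Ent}(y')+\kappa\sigma^{-2}\|H_{y'}\|_F^2$, so that $\Phi(y)\le2\kappa$. For $0\le j\le J$, let $y^j$ minimize $\Phi$ on
$$\mathcal C_j=\{\text{probability vectors }y':\|H_{y'}-Z_i\|\le2^{-i}\text{ for }1\le i\le j\}.$$
Thus $y^j$ depends only on $Z_1,\dots,Z_j$. Under $\mathbb E_y$, all these sets contain $y$. When $\mathcal C_j$ is empty, the variables $X_j$ below are defined to be zero.

Set $y^{J+1}=y$, $A_j=H_{y^j}$, $A_{-1}=0$ and $D_j=A_j-A_{j-1}$. For $j\le J$,
$$\|H_{y'}-A_j\|\le2^{1-j}\qquad(y'\in\mathcal C_j). \tag{8}$$
Hence $\|D_j\|\le2^{2-j}$ for $0\le j\le J+1$. The sets $\mathcal C_j$ are nested, so Lemma 5 gives, for $0\le i\le j\le J+1$,
$$D(y^j\|y^i)+\kappa\sigma^{-2}\|A_j-A_i\|_F^2\le\Phi(y^j)-\Phi(y^i). \tag{9}$$

For $0\le t\le h$, let $\mathcal P_t$ be the partition of $\{0,\dots,J+1\}$ into consecutive intervals of length $b^t$. Write $D_P=\sum_{j\in P}D_j$. We have $\sum_{P\in\mathcal P_t}\|D_P\|_F^2\le2\sigma^2$. To see this, use $\kappa\sigma^{-2}\|A_j\|_F^2\le\Phi(y^j)$ on the first interval and telescope (9) on the others. Define
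$$F_t^y(g,g')=\mathbb E_y\sum_{P\in\mathcal P_t}\langle D_Pg,D_Pg'\rangle,\qquad \Delta_t=\mathbb E\sup_y\big|F_t^y(g,g)-\mathbb EF_t^y(g,g)\big|.$$
Then $\mathbb EF^y_t(g,g)\le2\sigma^2$ and $F_h^y(g,g)=\|H_yg\|_2^2$.

**Step 3: the finest partition.** For $j\le J$, Gaussian concentration shows that (7) applies to $X_j=2^j\big|\|D_jg\|_2-\|D_j\|_F\big|$. By Cauchy–Schwarz, these indices contribute $O(\sigma B+B^2)$ to $\Delta_0$.

The last increment $D_{J+1}$ lies in the deterministic set
$$\mathcal R=\{R=H_{y'}-H_{y''}:\operatorname{Ent}(y'),\operatorname{Ent}(y'')\le2\kappa,\ \|R\|\le2/m\}.$$
For a unit vector $v$, the function $\sup_{R\in\mathcal R}\langle v,Rg\rangle$ is $2/m$-Lipschitz. By (6), its mean is at most $4\sqrt\kappa$. Concentration and a $1/2$-net of at most $5^{2m}$ unit vectors give $\mathbb E\sup_{\mathcal R}\|Rg\|_2^2\lesssim\kappa$. Therefore $\Delta_0\lesssim\sigma B+B^2$.

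**Step 4: merging intervals.** Let $t<h$. For $P\in\mathcal P_t$, let $j=j(P)$ be its right endpoint. Let $j'=j'(P)$ be the right endpoint of the interval of $\mathcal P_{t+1}$ containing $P$. Then
$$(F^y_{t+1}-F^y_t)(g,g')=Q^y(g,g')+Q^y(g',g),$$
where
$$Q^y(g,g')=\mathbb E_y\sum_{P\in\mathcal P_t}\langle D_Pg,(A_{j'}-A_j)g'\rangle .$$
A symmetric bilinear form satisfies $F(g,g)-F(g',g')=F(g+g',g-g')$. Jensen's inequality and rotation invariance therefore give
$$\Delta_{t+1}\le\Delta_t+4\,\mathbb E\sup_y|Q^y(g,g')|.$$

The last interval contributes zero to $Q^y$. For any other $P$, fix $g,Z_1,\dots,Z_j$, which determine $v=D_Pg$. Consider
$$\psi(g')=\sup_{y'\in\mathcal C_j}\big[\langle v,(H_{y'}-A_j)g'\rangle-\theta D(y'\|y^j)\big].$$
By (6), its mean is at most $\|v\|_2^2/(2\theta)$. By (8), it is $2^{1-j}\|v\|_2$-Lipschitz. So there is a variable $X_j$ as in Step 1 with
$$\psi(g')\le\frac{\|v\|_2^2}{2\theta}+2^{1-j}\|v\|_2X_j\le\frac{\|v\|_2^2}\theta+2\theta4^{-j}X_j^2 .$$
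Put $X_j=0$ for indices that are not right endpoints.

Take $y'=y^{j'}$ and sum over $P$. By (9), $\sum_PD(y^{j'}\|y^j)\le2b\kappa$, because each increment of $\Phi$ is counted at most $b$ times. Hence
$$Q^y(g,g')\le2\theta b\kappa+\theta^{-1}F_t^y(g,g)+2\theta\,\mathbb E_y\sum_j4^{-j}X_j^2 .$$
Replacing $g'$ by $-g'$ bounds $-Q^y$ in the same way. By (7),
$$\mathbb E\sup_y|Q^y|\lesssim\theta B^2+\theta^{-1}(\sigma^2+\Delta_t).$$
Optimizing in $\theta$ yields $\sqrt{\sigma^2+\Delta_{t+1}}\le\sqrt{\sigma^2+\Delta_t}+CB$. Together with Step 3, this gives
$$\mathbb E\sup_{H\in\mathcal A,\ \|H\|_F\le\sigma}\big|\|Hg\|_2^2-\|H\|_F^2\big|=\Delta_h\lesssim\sigma hB+h^2B^2. \tag{10}$$

**Step 5: removing $\sigma$.** Split $\mathcal A$ into the part where $\|H\|_F\le hB$ and the shells $2^{k-1}hB<\|H\|_F\le2^khB$, $k\ge1$. By (10), each part has deviation $O(hB)$. Since $\|H\|_F\le\sqrt m$, there are at most $b^h$ parts. The supremum over each part is 1-Lipschitz in $g$, so taking their maximum adds at most $\sqrt{2h\log b}\lesssim hB$. ∎

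**Proof of Theorem 3.** Lift $z/\sqrt s$ by (5), with $\kappa=\log(8+8N/s)$. Corollary 7 bounds the cost by $C\sqrt{\kappa\log(2m)}$. Apply Proposition 8 with $h=1$ and $b=\lceil2+\log_2m\rceil$. ∎

## 4. Sparse time-frequency operators

In this section $n$ is large, $\ell=\log n$ and $u=\log\ell$. Put
$$\mathcal W=\{W_z:\|z\|_1\le1,\ \|z\|_2^2\le\ell^4/n\}.$$
We shall prove
$$\Gamma(\mathcal W)^2\lesssim\rho\,\ell\,u^{20}. \tag{11}$$

### 4.1 Coefficients of small additive energy

**Lemma 9.** *Let $X_1,\dots,X_k$ be $n\times n$ unitaries with $X_i^*X_j=\Omega_{ij}X_jX_i^*$ for scalars $\Omega_{ij}$. For independent standard Gaussians $\gamma_i$,*
$$\mathbb E\Big\|\sum_i\gamma_iX_i\Big\|\lesssim\sqrt{k+\|\Omega\|\log(2n)} .$$

*Proof.* We work with $\mathbb C^n$-valued polynomials $f(\gamma)$ in the Gaussian $L^2$ norm. There,
$$\gamma_i=\partial_i+\partial_i^*,\qquad\partial_i\partial_j^*=\delta_{ij}+\partial_j^*\partial_i,$$
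and $\sum_i\|\partial_if\|^2\le d\|f\|^2$ when $\deg f\le d$. For such $f$,
$$\begin{aligned}\Big\|\sum_jX_j\partial_j^*f\Big\|^2&=k\|f\|^2+\sum_{i,j}\langle X_i^*X_j\partial_if,\partial_jf\rangle\\&=k\|f\|^2+\sum_{i,j}\Omega_{ij}\langle X_i^*\partial_if,X_j^*\partial_jf\rangle\le(k+d\|\Omega\|)\|f\|^2 .\end{aligned}$$
The family $X_i^*$ satisfies the hypothesis with $\Omega^*$, so the same bound holds for $\sum X_j^*\partial_j^*$. The adjoints $\sum X_j^*\partial_j$ and $\sum X_j\partial_j$ do not raise degree, so they satisfy it too.

Thus multiplication by $Y=\sum\gamma_iX_i$, or by $Y^*$, has norm at most $2\sqrt{k+d\|\Omega\|}$ on polynomials of degree at most $d$. Applying this $2q$ times to each constant basis vector gives
$$\mathbb E\|Y\|^{4q}\le\mathbb E\|(Y^*Y)^q\|_F^2\le n\,(4k+8q\|\Omega\|)^{2q}.$$
Take $q=\lceil\log(2n)\rceil$. ∎

Time-frequency shifts satisfy $\pi(\lambda)^*\pi(\lambda')=\omega(\lambda,\lambda')\pi(\lambda')\pi(\lambda)^*$, where
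$$\omega\big((a,\xi),(a',\xi')\big)=\xi'(a)\overline{\xi(a')}.$$
For $f\ge0$ on $\Lambda$, put $\tilde f(\lambda)=f(-\lambda)$ and $\hat f(\lambda)=\sum_{\lambda'}f(\lambda')\omega(\lambda,\lambda')$. The additive energy of $f$ is $E(f)=\|f*\tilde f\|_2^2$. For a set $B$ we write $E(B)=E(1_B)$. By Parseval's identity,
$$[f]:=(nE(f))^{1/4}=n^{-1/4}\|\hat f\|_4 .$$
So $[\cdot]$ is convex and subadditive, and it is monotone on nonnegative functions. We need three further facts.

**(a)** If $\|f\|_1\le1$, then $[f]^4\le n\|f\|_2^2\le n\|f\|_\infty$.

**(b)** If $|z|\le f$, then $\|W_z\|\le[f]$. Indeed, the coefficients of $W_zW_z^*$ are bounded in modulus by $f*\tilde f$, so $\|W_z\|^4\le\|W_zW_z^*\|_F^2\le nE(f)$.

**(c)** If $f$ is a probability vector and $\lambda_1,\dots,\lambda_4$ are independent with law $f$, then
$$\mathbb E\,\omega(\lambda_1,\lambda_2)\omega(\lambda_2,\lambda_3)\omega(\lambda_3,\lambda_4)\omega(\lambda_4,\lambda_1)=\mathbb E|\hat f(\lambda_1-\lambda_3)|^2\le\|f*\tilde f\|_2\|\hat f\|_4^2=[f]^4 .$$

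**Lemma 10.** $\Gamma\big(\{W_z:\|z\|_1\le1,\ [\,|z|\,]\le2\ell^{-2}\}\big)^2\lesssim\ell$.

*Proof.* Use the atoms $\pm\pi(\lambda),\pm i\pi(\lambda)$. Put $\varepsilon_0=3\ell^{-2}$ and $\mathcal Y=\{y:[\bar y]\le\varepsilon_0\}$. This set is closed and convex. The uniform law on $\Lambda$ has $[\cdot]=n^{-1/4}\le\ell^{-2}$, so $\mathcal Y$ contains the lifts (5) of all $z$ in question. On $\mathcal Y$ we have $\operatorname{Ent}(y)\le\log(4n^2)$, and $\|H_y\|\le\varepsilon_0$ by (b).

Draw $k\ge\varepsilon_0^{-2}$ atoms $X_i$ from $y\in\mathcal Y$, with labels $\lambda_i$. Their commutation matrix $\Omega_{ij}=\omega(\lambda_i,\lambda_j)$ is Hermitian. At most $6k^3$ quadruples of indices have a repetition, so (c) gives
$$\mathbb E\|\Omega\|\le(\mathbb E\operatorname{tr}\Omega^4)^{1/4}\le(k^4\varepsilon_0^4+6k^3)^{1/4}\lesssim k/\ell .$$
Gaussian symmetrization and Lemma 9 now yield
$$\mathbb E\Big\|\frac1k\sum_iX_i-H_y\Big\|\lesssim\frac1k\sqrt{k+\ell\,\mathbb E\|\Omega\|}\lesssim k^{-1/2}.$$
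Lemma 6 therefore applies with $T=O(1)$. ∎

### 4.2 The structured part

A *coset progression of dimension $d$* is a set $V+\{\sum_{i\le d}l_ix_i:|l_i|\le L_i\}$, where $V$ is a subgroup and the $l_i$ are integers. We use four published results, valid in every abelian group. The first three are in [TV].

- **Balog–Szemerédi–Gowers.** If $E(B)\ge|B|^3/K$, some $A\subset B$ has $|A|\ge(2K)^{-C}|B|$ and $|A+A|\le(2K)^C|A|$.
- **Plünnecke–Ruzsa.** If $|A+A|\le K|A|$, then $|iA-jA|\le K^{i+j}|A|$.
- **Ruzsa covering.** $A$ is covered by at most $|A+P|/|P|$ translates of $P-P$.
- **Sanders** [S, Theorem 1.1]. If $|A+A|\le K|A|$, then $2A-2A$ contains a coset progression of dimension $O(\log^62K)$ and size at least $\exp(-O(\log^72K))|A|$.

**Lemma 11.** *There are an integer $M\le e^{Cu^7}$ and a family $\mathcal F$ of subsets of $\Lambda$ with the following properties.*

1. *Every member of $\mathcal F$ has size at most $n\ell^C$, and $\log|\mathcal F|\lesssim\rho\ell u^6$.*
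2. *Every $B\subset\Lambda$ with $|B|\le n\ell^8$ has a partition $B=B_0\cup B_1$, where $E(B_0)\le n^3\ell^{-28}$ and $B_1$ is covered by $M$ members of $\mathcal F$.*

*Proof.* Let $\mathcal F$ consist of the translates of coset progressions of dimension at most $d=\lceil Cu^6\rceil$ and size at most $n\ell^C$. Every subgroup of $\Lambda$ is generated by $2\rho$ elements, and the side lengths can be taken at most $n$. Hence
$$|\mathcal F|\le n^2\cdot n^{4\rho}\cdot n^{2d}(n+1)^d,$$
which proves the first property.

Suppose $B'\subset B$ has $E(B')>n^3\ell^{-28}$. Then $|B'|\ge n\ell^{-10}$ and $E(B')\ge\ell^{-52}|B'|^3$. So $B'$ contains a set $A$ with $|A|\ge n\ell^{-C}$ and $|A+A|\le\ell^C|A|$.

Let $P\subset2A-2A$ be given by Sanders' theorem. Then $A$ is covered by at most $|3A-2A|/|P|\le e^{Cu^7}$ translates of $P-P$. These belong to $\mathcal F$, since $|P-P|\le|4A-4A|\le n\ell^C$.

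Starting from $B'=B$, remove such sets $A$ as long as possible. The process stops within $\ell^C$ steps. Let $B_0$ be the remainder. ∎

**Lemma 12.** *Let $\mathcal S$ be the set of $W_z$ such that $\|z\|_1\le1$, $\|z\|_\infty\le\ell^5/n$, and $\operatorname{supp}z$ is covered by $M$ members of $\mathcal F$. Then $\Gamma(\mathcal S)^2\lesssim\rho\ell u^{20}$.*

*Proof.* For a union $\Sigma$ of at most $M$ members of $\mathcal F$, put
$$\mathcal K_\Sigma=\{W_z:\operatorname{supp}z\subset\Sigma,\ \|z\|_1\le2,\ \|z\|_\infty\le2M\ell^5/n\}.$$
Here $|\Sigma|\,\|z\|_2^2\le e^{Cu^7}$. Corollary 7, with atoms indexed by $\Sigma$, gives $\Gamma(\mathcal K_\Sigma)^2\lesssim\ell u^7$. Fix random matrices $Z_j^\Sigma$ witnessing this bound.

Given $W_z\in\mathcal S$, write $z=\sum_{i\le M}z^i$ with disjoint supports, each inside one member of $\mathcal F$. Choose a probability vector with $p_i\ge\max\{\|z^i\|_1/2,\,1/(2M)\}$. The random matrix equal to $W_{z^i}/p_i$ with probability $p_i$ has mean $W_z$. Its norm is at most $2$, and its squared Frobenius norm is at most $4M\ell^5$.

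By (4), some average of $k_j=\lceil Cu^74^j\rceil$ of these matrices is within $2^{-j-1}$ of $W_z$. When $k_j<M$, this average lies in $\mathcal K_\Sigma$ for a union $\Sigma$ of $k_j$ members.

Put $Z_j=0$ for $j\le0$. For $j\ge1$, draw $\min(k_j,M)$ independent uniform members of $\mathcal F$, let $\Sigma$ be their union, and put $Z_j=Z^\Sigma_{j+1}$. There are two ranges of $j$.

- There are $O(u^7)$ indices with $k_j<M$. Each contributes at most $4^{-j}k_j\log|\mathcal F|+C\ell u^7\lesssim\rho\ell u^{13}$ to the squared cost.
- When $k_j\ge M$, use one fixed union $\Sigma\supset\operatorname{supp}z$. It is drawn with probability at least $|\mathcal F|^{-M}$, and $W_z\in\mathcal K_\Sigma$. Together these indices contribute at most
$$\sum_{j:\,k_j\ge M}4^{-j}M\log|\mathcal F|+C\ell u^7\lesssim\rho\ell u^{13}.$$

Adding the two ranges proves the lemma. ∎

### 4.3 Proof of (11)

Let $W_z\in\mathcal W$. The set $B=\{\lambda:\ell^{-8}<n|z_\lambda|\le\ell^5\}$ has size at most $n\ell^8$. Partition it by Lemma 11, and split $z$ into three parts.

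1. The entries with $n|z_\lambda|>\ell^5$ have $\ell_1$ norm at most $n\ell^{-5}\|z\|_2^2\le1/\ell$. By Corollary 7 and (3), the resulting operators form a set of cost $O(1)$.
2. The entries with $n|z_\lambda|\le\ell^{-8}$ have $[\cdot]\le\ell^{-2}$, by (a). The entries on $B_0$ have $[\cdot]^4\le n(\ell^5/n)^4n^3\ell^{-28}=\ell^{-8}$. Their sum is covered by Lemma 10.
3. The entries on $B_1$ are covered by Lemma 12.

Now (3) gives (11). ∎

## 5. Proofs of Theorem 1 and Proposition 2

**Theorem 1.** For bounded $n$, the claim follows from concentration of $\|g\|_2$. So assume $n$ is large.

Lift by (5) and apply Proposition 8 with $\kappa=\log(4n^2)$, $b=2$ and $h\asymp u$. By (11),
$$\operatorname{dev}(\mathcal W)\lesssim\sqrt{\rho\ell}\,u^{11}.$$
Theorem 3 with $s=1$ gives $\operatorname{dev}(\{W_z:\|z\|_1\le1\})\lesssim\ell$. By Markov's inequality, with probability at least $1/2$ the two suprema are at most $C_1\sqrt{\rho\ell}\,u^{11}$ and $C_1\ell$, respectively.

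If $\|z\|_1\le1$ and $W_z\notin\mathcal W$, then $\|W_z\|_F>\ell^2$. Therefore the function
$$g\mapsto\sup_{\|z\|_1\le1}\Big(\big|\|W_zg\|_2-\|W_z\|_F\big|-\frac{C_1}\ell\|W_z\|_F\Big)$$
has a median at most $C_1\sqrt{\rho\ell}\,u^{11}$. It is 1-Lipschitz, so it exceeds this value by more than $\sqrt{2t}$ with probability at most $e^{-t}$. Divide by $\sqrt n$ and use homogeneity. ∎

**Proposition 2.** For $Q(a)=\sum_{i\le j}q_{ij}a_ia_j$ on $\mathbb Z_p^\rho$, put $\phi_Q=n^{-1/2}e(Q/p)$. These are $p^{\rho(\rho+1)/2}$ unit vectors. By the evaluation of Gauss sums, distinct ones have inner product at most $2^{-1/2}$ in modulus.

Sudakov's inequality, applied to $\langle g,\operatorname{Re}\phi_Q\rangle+\langle g',\operatorname{Im}\phi_Q\rangle$, gives $\mathbb E\max_Q|\langle g,\phi_Q\rangle|\gtrsim\sqrt{\rho\log n}$. By concentration, the maximum is at least half its mean with probability at least $1-n^{-c}$.

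Every translate of $\phi_Q$ is a scalar multiple of a modulation of $\phi_Q$. Hence $\phi_Q$ is an eigenvector of $n$ distinct operators $\pi(\lambda)$. Choosing $s$ of them with suitable phases gives an $s$-sparse unit vector $z$ with $W_z^*\phi_Q=\sqrt s\,\phi_Q$. Then $\|W_zg\|_2\ge\sqrt s\,|\langle g,\phi_Q\rangle|$. ∎

## 6. Proof of Theorem 4

Now $G=\mathbb Z_L$, $\ell=\log L$ and $u=\log\ell$. By decreasing $c$, we may assume that $L$ is large.

Let $\chi(p)=\cos(\pi p/L)$, viewed also as a diagonal matrix. For a measure $\mu$ define
$$\|\mu\|_\chi^2=\frac1L\|\chi H(\mu)\|_F^2=\frac1{L^2}\sum_{p,k\in I}\chi(p)^2\Big|\int e(p\nu-k\tau)\,d\mu\Big|^2 .$$
Let $\|\mu\|_{\rm at}$ be the supremum of $|\int Q\,d\mu|$ over trigonometric polynomials $Q$ with spectrum in $I^2$ and $\|Q\|_\infty\le1$. By the Hahn–Banach theorem, $H(\mu)=H(\mu')$ for some $\mu'$ with $\|\mu'\|_{TV}=\|\mu\|_{\rm at}$.

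### 6.1 A lower bound for all measures

Expanding a fractional shift in integer shifts loses logarithms in the $\ell_1$ norm. The next proof avoids that loss.

**Proposition 13.** *With probability at least $1-e^{-t}$, every measure $\mu$ satisfies*
$$\|H(\mu)x\|_2\ge\tfrac12\|\mu\|_\chi-\epsilon\|\mu\|_{\rm at},\qquad\text{where }\epsilon=C\sqrt{(\ell u^{22}+t)/L}.$$

*Proof.* Let $\|\mu\|_{\rm at}\le1$. Put $H=\chi H(\mu)$ and $V=T_{1/(2L)}$.

**Step 1: half-integer delays.** By Bernstein's inequality, a polynomial with spectrum in $I$ is bounded by $(1-\pi/4)^{-1}<5$ times its maximum on $(2L)^{-1}\mathbb Z$. By duality, each $T_\tau$ is a combination of the $T_{j/(2L)}$ with coefficients of $\ell_1$ norm at most $5$.

For $|\alpha|\le1/2$, the function $\cos(\pi s)e(\alpha s)$ vanishes at the ends of $[-1/2,1/2]$. Its Fourier coefficients on that interval are therefore $O((1+j^2)^{-1})$. So each $\chi F_\nu$ is a combination of the $F_{j/L}$ with coefficients of bounded $\ell_1$ norm. Integrating against $\mu'$ gives
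$$H=W_a+W_bV,\qquad\|a\|_1+\|b\|_1\lesssim1. \tag{12}$$

**Step 2: controlling both norms.** We claim that if $\|H\|_F\le\ell^2$, then $H\in C(\mathcal W+\mathcal WV)$.

We have $W_bV=W_{\mathcal Hb}$, where $\mathcal H$ is unitary on $\ell_2(\Lambda)$. It acts by convolution in the delay variable with the kernel
$$\frac1L\sum_{k\in I}e\Big(\frac{k(j-1/2)}L\Big)=(-1)^{j+1}q(j),\qquad q(s)=\frac1{L\sin(\pi(s-1/2)/L)}.$$
Put $v=\ell^4/L$. Then $\|a+\mathcal Hb\|_2^2\le v$.

For each Doppler index, repeatedly bisect the delay range $\{0,\dots,L-1\}$ into nearly equal parts. Select the maximal intervals $P$ on which the average of $|b|$ exceeds $v$. No whole row is selected, since $\|b\|_1\lesssim1$. Thus the selected averages are at most $3v$. The total length of the selected intervals is $O(1/v)$, and $|b|\le v$ outside them.

On each $P$, let $b'(j)$ be $(-1)^j$ times the average of $(-1)^ib(i)$ over $i\in P$. Elsewhere put $b'=b$. Then $\|b'\|_1\le\|b\|_1$ and $\|b'\|_\infty\le3v$, so $\|b'\|_2^2\lesssim v$.

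Each $\beta_P=(b-b')1_P$ satisfies $\sum_j(-1)^j\beta_P(j)=0$. Also $|q'(s)|\lesssim\operatorname{dist}(s-\frac12,L\mathbb Z)^{-2}$. Outside the cyclic triple $3P$, in the same row, it follows that
$$|\mathcal H\beta_P(j)|\lesssim\frac{|P|\,\|\beta_P\|_1}{\operatorname{dist}(j,P)^2}.$$
These values sum to $O(\|\beta_P\|_1)$.

Put $a'=a+\mathcal H(b-b')$, so that $H=W_{a'}+W_{b'}V$. Then
$$\|a'\|_2\le\|a+\mathcal Hb\|_2+\|b'\|_2\lesssim\sqrt v.$$
The set $\Sigma=\bigcup3P$ has size $O(1/v)$, so
$$\|a'\|_1\le|\Sigma|^{1/2}\|a'\|_2+\|a\|_1+C\sum_P\|\beta_P\|_1\lesssim1 .$$
This proves the claim.

**Step 3: concentration.** By (3) and (11), $\Gamma(\mathcal W+\mathcal WV)\lesssim\sqrt\ell\,u^{10}$. Apply Proposition 8 with $b=2$ and $h\asymp u$ to the atoms $\pi(\lambda)$ and $\pi(\lambda)V$, each with four phases. It gives $\operatorname{dev}(\mathcal W+\mathcal WV)\lesssim\sqrt\ell\,u^{11}$.

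By Theorem 3, the whole class (12) has deviation $O(\ell)$. For large $L$ this is less than $\|H\|_F/2$ whenever $\|H\|_F>\ell^2$. As in Section 5, the 1-Lipschitz function
$$g\mapsto\sup_{\|\mu\|_{\rm at}\le1}\Big(\tfrac12\|\chi H(\mu)\|_F-\|\chi H(\mu)g\|_2\Big)$$
therefore has median $O(\sqrt\ell\,u^{11})$. Concentration and $\|\chi\|\le1$ finish the proof. ∎

### 6.2 Deterministic interpolation

Write $d(r)=\min\{1,L^2\operatorname{dist}(r,\mathcal T)^2\}$.

**Lemma 14.** *Let $\Delta$ be a sufficiently large constant and let $\mathcal T$ be as in Theorem 4. Given $\alpha_j\in\mathbb C$ and $\beta_j\in\mathbb C^2$ of norm at most $1$, there is a polynomial $P$ with spectrum in $I^2$ such that*
$$P(r_j)=\alpha_j,\qquad\nabla P(r_j)=L\beta_j,\qquad\|P\|_\infty\lesssim1,$$
*and $|\int P\,d\zeta|\lesssim\sqrt S\,\|\zeta\|_\chi$ for every measure $\zeta$. If all $|\alpha_j|=1$ and all $\beta_j=0$, then also $|P|\le1-cd$.*

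*Proof.* Put $M=\lfloor(L-1)/4\rfloor+1$ and
$$f(s)=\Big(\frac{\sin M\pi s}{M\sin\pi s}\Big)^4,\qquad K(\tau,\nu)=f(\tau)f(\nu).$$
This kernel has spectrum in $I^2$. It satisfies $K(0)=1$, $\nabla K(0)=0$ and $\nabla^2K(0)=-\gamma L^2\mathrm{Id}$ with $\gamma\asymp1$. It also satisfies the standard bounds
$$0\le K(r)\le1-c\min\{1,L^2|r|^2\},\qquad|\partial^aK(r)|\lesssim L^{|a|}(1+L|r|)^{-4}\quad(|a|\le3).$$
By packing, for any $r$ the sum of $(1+L|r-r_i|)^{-4}$ over all targets except a nearest one is $O(\Delta^{-4})$.

Set
$$P(r)=\sum_j\big(a_jK(r-r_j)+L^{-1}v_j\cdot\nabla K(r-r_j)\big).$$
The interpolation conditions form a linear system in $(a_j,v_j)$. Its matrix differs from the block diagonal matrix with blocks $\operatorname{diag}(1,-\gamma,-\gamma)$ by $O(\Delta^{-4})$ in the $\ell_\infty\to\ell_\infty$ norm. So it has a solution with bounded coefficients, and $\|P\|_\infty\lesssim1$.

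The Fourier coefficients of $f$ are a convolution of two triangles. They are $M^{-2}$-Lipschitz and vanish outside $I$, so $|\hat f(p)|\lesssim\chi(p)/L$. For $1/L$-separated points, the large sieve inequality gives
$$\sum_{k\in I^2}\Big|\sum_jc_je(k\cdot r_j)\Big|^2\lesssim L^2\sum_j|c_j|^2 .$$
Applying it to the $a_j$ and to each coordinate of the $v_j$ yields $\sum_{k,p}|\hat P(k,p)|^2/\chi(p)^2\lesssim S/L^2$. Cauchy–Schwarz now gives the bound on $\int P\,d\zeta$.

Finally, suppose all $|\alpha_j|=1$ and all $\beta_j=0$. Then $a_j=\alpha_j+O(\Delta^{-4})$ and $v_j=O(\Delta^{-4})$. Let $r_j$ be a target nearest to $r$, and put $R=P-\alpha_jK(\cdot-r_j)$. Then $|R(r)|\lesssim\Delta^{-4}$. Moreover, $R$ and $\nabla R$ vanish at $r_j$, and $\nabla^2R=O(\Delta^{-4}L^2)$ on $B_j$. Hence $|R(r)|\lesssim\Delta^{-4}d(r)$. For large $\Delta$, the upper bound on $K$ gives $|P|\le1-cd$. ∎

For real amplitudes, the last assertion is needed only for $\alpha_j=\pm1$. Suppose $L\equiv1\pmod4$, $L\ge1025$, and the separation is $4.76/(L-1)$. For this same kernel, [CF, Appendix C] proves the following estimates, collected in [HMS, Section 8].

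- The normalized interpolation matrix is within $0.2$ of the identity in the $\ell_\infty\to\ell_\infty$ norm.
- For sign data, $\alpha_jP$ is positive and has Hessian at most $-cL^2\mathrm{Id}$ within distance $0.4894/(L-1)$ of $r_j$.
- For sign data, $|P|\le0.9958$ outside these neighborhoods.

These replace both uses of large $\Delta$ in the proof, and give the stated constant for real amplitudes.

### 6.3 Recovery

Assume the event of Proposition 13. Write
$$\mu_0=\sum_jb_j\delta_{r_j},\qquad\zeta=\hat\mu-\mu,\qquad\mathcal E=\sqrt S\,\|\zeta\|_\chi+\|\mu_c\|_{TV}.$$
Apply Lemma 14 with $\alpha_j=\overline{\operatorname{sign}b_j}$ and $\beta_j=0$. Minimality of $\hat\mu$ gives
$$\|\mu_0\|_{TV}+\|\mu_c\|_{TV}-c\int d(r)\,d|\hat\mu|\ \ge\ \operatorname{Re}\int P\,d\hat\mu\ \ge\ \|\mu_0\|_{TV}-C\mathcal E .$$
Therefore
$$\int d(r)\,d|\hat\mu|\lesssim\mathcal E,\qquad\int d(r)\,d|\zeta|\lesssim\mathcal E. \tag{13}$$

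Let $Q$ have spectrum in $I^2$ and $\|Q\|_\infty\le1$. By Bernstein's inequality, $|\nabla Q|\lesssim L$. After scaling by a constant, Lemma 14 gives a polynomial $P$ with the same values and gradients as $Q$ on $\mathcal T$. Bernstein's inequality and Taylor's theorem give $|Q-P|\lesssim d$. So $|\int Q\,d\zeta|\lesssim\mathcal E$ by (13). That is, $\|\zeta\|_{\rm at}\lesssim\mathcal E$.

Proposition 13 now yields
$$2\eta\ge\|H(\zeta)x\|_2\ge\tfrac12\|\zeta\|_\chi-C\epsilon\big(\sqrt S\,\|\zeta\|_\chi+\|\mu_c\|_{TV}\big).$$
The hypothesis on $S$ makes $C\epsilon\sqrt S\le1/4$. Hence $\mathcal E\lesssim\sqrt S\,\eta+\|\mu_c\|_{TV}$. By (13), this bounds the integral in (2).

For the sum in (2), take $\alpha_j=\overline{\operatorname{sign}(\hat\mu(B_j)-b_j)}$ and $\beta_j=0$. Then $|P-\sum_j\alpha_j1_{B_j}|\lesssim d$, so
$$\sum_j|\hat\mu(B_j)-b_j|\le\Big|\int P\,d(\hat\mu-\mu_0)\Big|+C\int d(r)\,d|\hat\mu|\lesssim\mathcal E .$$
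This proves (2).

The argument used only that $\hat\mu$ is feasible and that $\|\hat\mu\|_{TV}\le\|\mu\|_{TV}$. It therefore also covers the finite $\ell_1$ program on any grid containing the scene, however fine the grid is.

### 6.4 The converse

Restrict scenes to a $\Delta/L$-separated grid of $N\asymp L^2$ points, with real amplitude vector $b$. Let $\hat b_i$ be the mass that the decoder places within $1/L$ of the $i$th grid point. Treat the $S$ largest amplitudes as targets and the rest as clutter. With $\eta=0$, (2) gives
$$\|\hat b-b\|_1\le C\min_{b'\ S\text{-sparse}}\|b-b'\|_1 .$$
This property requires at least $cS\log(eN/S)$ real linear measurements, for any decoder [FR, Chapter 11]. The echo supplies $2L$. Hence $S\lesssim L/\log L$. ∎
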